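\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SG}{\textsc{SuperGreedy++}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Compare After You Peel:\\ A Short Proof that \SG{} Is a Universal Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does repeated peeling find the minimum norm point of a submodular or supermodular base polytope? Harb, Yassin and Chekuri answered this by analyzing \SG{} as a noisy Frank-Wolfe method. We give a direct proof, which consists of one running maximum and one telescoping sum. It works for every normalized submodular or supermodular function, and in the monotone supermodular case it removes a factor $n$ from their marginal term.

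We also find that their iteration bound needs a correction. It involves the marginal $f(u\mid V-u)$, which for a general function should be the largest absolute marginal of $u$. We prove the corrected theorem in full generality. We refute the uncorrected one by an example on which our bound is tight up to a logarithm.
\end{abstract}

\section{Introduction and Background}

Let $V$ be a set of $n$ elements and let $f:2^V\to\mathbb R$ be normalized, that is, $f(\emptyset)=0$. Write $f(v\mid S)=f(S+v)-f(S)$. The function is \emph{supermodular} if this marginal is nondecreasing in $S\subseteq V-v$, and \emph{submodular} if $-f$ is supermodular. We consider three problems.

\begin{problem}[Submodular Function Minimization, SFM]
For submodular $f$, minimize $f(S)$ over $S\subseteq V$. (To exclude the empty set, force each element into $S$ in turn.)
\end{problem}

\begin{problem}[Unrestricted Sparsest Submodular and Densest Supermodular Set, USSS and UDSS]
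Over nonempty $S$, minimize $f(S)/|S|$ for submodular $f$, or maximize it for supermodular $f$. The monotone supermodular case is called DSS.
\end{problem}

\begin{problem}[Minimum Norm Point, MNP]
Find the point $x^*$ of least Euclidean norm in the base polytope $B(f)$.
\end{problem}

By Fujishige's work \cite{fujishige}, the level sets of $x^*$ solve the first two problems. The accuracy of a point $x\in B(f)$ is measured by its duality gap
\[
\gap(x)=\max_{q\in B(f)}\ip{x}{x-q}.
\]

Boob et al.\ \cite{flowless} introduced iterative peeling for densest subgraph. Chekuri, Quanrud and Torres \cite{cqt} extended it to DSS under the name \SG{}, and proved convergence of the density using multiplicative weights. Harb, Quanrud and Chekuri \cite{hqc} proved convergence to $x^*$, again for DSS.

The main theorem of Harb, Yassin and Chekuri \cite[Section 3]{hyc} concerns all normalized submodular and supermodular functions. It asserts that \SG{} finds a point of gap at most $\eps^2$ in $\tilde O(P/\eps^2)$ rounds, where $D$ is the diameter of $B(f)$ and\footnote{The first term is printed in \cite{hyc} as $\max_{s,d\in B(f)}\|s-x\|^2$, with $x$ unspecified. The proof there has $\|s-d\|^2$. Corollary~\ref{cor:bounds}(c) covers the other possible reading, $x=0$.}
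\[
P=D^2+n\sum_{u\in V}f(u\mid V-u)^2 .
\]
It then deduces additive errors of $2n\eps$ for SFM and $2\eps$ for USSS and UDSS.

\paragraph{Motivation for this work.}
The proof in \cite{hyc} is the simplest one we know of, and it rests on three outside ingredients. The first is an estimate from \cite{hqc}, saying that peeling approximately minimizes the inner product with the loads held \emph{before} the round. The second is Jaggi's duality gap theorem for Frank-Wolfe with an inexact oracle \cite{jaggi}. The third is an adaptation of that theorem to a different step size. We use the loads held \emph{after} the round instead. Their running maximum is sorted by the peeling order, and the resulting recurrence has no curvature term.

\paragraph{Our Contributions.}
\begin{enumerate}
\item \textbf{A short proof.} Section~\ref{sec:proof} proves convergence of the gap for all $f$ (Theorem~\ref{thm:main}). It uses only summation by parts and elementary inequalities.
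\item \textbf{The bound of \cite{hyc}, corrected.} We obtain their theorem for all $f$ once $f(u\mid V-u)$ is replaced by the largest absolute marginal of $u$. We obtain it unchanged for all supermodular $f$ with $f(V)\ge0$, and for their negatives (Corollary~\ref{cor:bounds}).
\item \textbf{Necessity of a correction.} For arbitrary $f$, the gap bound $\tilde O(P/\eps^2)$ is false (Proposition~\ref{prop:counter}). The guarantees for SFM, USSS and UDSS nevertheless hold within that many rounds for all $f$ (Proposition~\ref{prop:discrete}).
\end{enumerate}

\paragraph{Remark on Scope and Related Work.}
The idea that the peeling order nearly sorts the loads comes from \cite{cqt,hqc}. It need not sort either the old or the new loads exactly, as noted in \cite{chen}. Taking a running maximum is the usual way to read core numbers from a smallest-last ordering \cite{mb}. Our telescoping sum is related to the ``be the leader'' argument \cite{kv} and to the analysis of Frank-Wolfe with simple averaging by Freund and Grigas \cite{fg}, who obtain the same $\log T/T$ rate. The level-set identity used for rounding, and its application to SFM, are known \cite{bach,cjk}. Appendix~\ref{app:discrete} is an additive form of the multiplicative weights argument of \cite{cqt}. We prove what we use from these sources.

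\section{Preliminaries and Main Results}

\begin{definition}[Base polytope]
For supermodular $f$, let
\[
B(f)=\{x\in\mathbb R^V: x(S)\ge f(S)\text{ for all }S\subseteq V,\ x(V)=f(V)\}.
\]
For submodular $f$, let $B(f)=-B(-f)$. In both cases put
\[
M(v)=f(v\mid V-v),\qquad R=\max_{q\in B(f)}\|M-q\|,\qquad D=\max_{q,s\in B(f)}\|q-s\|.
\]
\end{definition}

\paragraph{Marginal vectors.}
We recall the facts behind Edmonds' greedy algorithm \cite{edmonds}. Let $f$ be supermodular. An order $v_1,\dots,v_n$ of $V$ has suffixes $S_i=\{v_i,\dots,v_n\}$ and a \emph{marginal vector} $d(v_i)=f(v_i\mid S_{i+1})$, where $S_{n+1}=\emptyset$. Then $d(S_i)=f(S_i)$. Also $d\in B(f)$, because
\[
d(A)\ge\sum_{v_i\in A}f(v_i\mid A\cap S_{i+1})=f(A)\qquad\text{for all }A\subseteq V.
\]
For any $c\in\mathbb R^V$ and $q\in B(f)$, summation by parts gives
\begin{equation}\label{eq:abel}
\ip{c}{q-d}=\sum_{i=2}^n\bigl(c(v_i)-c(v_{i-1})\bigr)\bigl(q(S_i)-f(S_i)\bigr).
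\end{equation}
This is nonnegative whenever $c$ is nondecreasing along the order. Hence every vertex of $B(f)$ is a marginal vector, and $\gap(x)$ can be computed by sorting $x$.

\paragraph{The algorithm.}
For supermodular $f$, \SG{} starts from the load vector $b_0=0$. Round $t=1,\dots,T$ is as follows.
\begin{enumerate}
\item Set $S=V$. While $S\ne\emptyset$, choose $v\in S$ with the smallest \emph{key} $b_{t-1}(v)+f(v\mid S-v)$, set $d_t(v)=f(v\mid S-v)$, and remove $v$ from $S$. Ties are broken arbitrarily.
\item Set $b_t=b_{t-1}+d_t$ and $x_t=b_t/t$.
\end{enumerate}
The output $\hat x$ is the iterate $x_t$ of smallest gap. Each $d_t$ is a marginal vector, so $x_t\in B(f)$. These are the usual loads of \cite{cqt,hqc}. (The pseudocode in \cite{hyc} has step size $1/(t+1)$ where $1/t$ is needed for the iterates to be bases.)

For submodular $f$ the algorithm chooses the largest key. This is the run on $-f$ with every vector negated, and negation preserves the gaps, $R$, $D$ and $P$. It therefore suffices to prove our upper bounds for supermodular $f$.

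\begin{theorem}\label{thm:main}
For every normalized submodular or supermodular $f$ and every $T\ge1$,
\[
\gap(\hat x)\le\frac{4RD\,(1+\ln T)}{T}.
\]
Thus $\tilde O(RD/\eps^2)$ rounds give $\|\hat x\|^2\le\ip{q}{\hat x}+\eps^2$ for all $q\in B(f)$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first express the bound in the terms of \cite{hyc}.

\begin{corollary}\label{cor:bounds}
Theorem~\ref{thm:main} holds with $RD$ replaced by any of the following:
\begin{itemize}
\item[(a)] $\sum_u\bigl(f(u\mid V-u)-f(\{u\})\bigr)^2$, for every $f$;
\item[(b)] $P/2$, if $f$ is supermodular with $f(V)\ge0$ or submodular with $f(V)\le0$;
\item[(c)] $3Q^2+\sum_u f(u\mid V-u)^2$, for every $f$, where $Q=\max_{s\in B(f)}\|s\|$.
\end{itemize}
\end{corollary}

\begin{proof}
Every $q\in B(f)$ satisfies $f(\{u\})\le q(u)\le M(u)$. So $R$ and $D$ are at most the diagonal of this box, which gives (a). If $f(V)\ge0$, then
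\[
\|M-q\|\le\|M-q\|_1=M(V)-f(V)\le\sqrt n\,\|M\|,
\]
and (b) follows from $2RD\le R^2+D^2$. For (c), use $R\le\|M\|+Q$ and $D\le2Q$.
\end{proof}

\paragraph{Discussion.}
Let $\mu_u=\max\{|f(\{u\})|,|f(u\mid V-u)|\}$ be the largest absolute marginal of $u$. For DSS it equals $f(u\mid V-u)$. By (a), $\tilde O(\sum_u\mu_u^2/\eps^2)$ rounds suffice for every $f$. This is the corrected theorem of \cite{hyc}, without its diameter term and its factor $n$. The need for a correction arises because \cite{hyc} applies to arbitrary functions an estimate that \cite{hqc} developed for nonnegative supermodular ones.

\begin{proposition}\label{prop:counter}
For every integer $k\ge2$ there is a normalized monotone submodular function on $2k^2+2$ elements such that $P\le103k^2$, but $\gap(x_t)>k^2/2$ for all $1\le t<k$, however ties are broken.
\end{proposition}

With $\eps^2=k^2/2$, the ratio $P/\eps^2$ is bounded, yet $\Omega(\sqrt n)$ rounds are needed. The proof is in Appendix~\ref{app:counter}.

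\paragraph{Approximation guarantees.}
A small gap yields the discrete guarantees of \cite{hyc}, with slightly smaller errors. A \emph{level set} of $x$ is $\{v:x(v)\ge\theta\}$ for supermodular $f$ and $\{v:x(v)\le\theta\}$ for submodular $f$.

\begin{theorem}\label{thm:round}
Let $\eps>0$ and let $x\in B(f)$ have $\gap(x)\le\eps^2$. The best level set of $x$ solves SFM with additive error at most $2\sqrt n\,\eps$. The best nonempty level set solves USSS or UDSS with additive error at most $\sqrt2\,\eps$.
\end{theorem}

The proof is in Appendix~\ref{app:round}. In particular, these guarantees hold after the number of rounds given by Theorem~\ref{thm:main} or Corollary~\ref{cor:bounds}.

\section{\SG{} as a Universal Solver}\label{sec:proof}

Let $f$ be supermodular.

\begin{lemma}\label{lem:peel}
In every round $t$, we have $\ip{b_t}{d_t-q}\le RD$ for all $q\in B(f)$.
\end{lemma}

\begin{proof}
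Write $b=b_t$ and $d=d_t$. Let $v_1,\dots,v_n$ be the peeling order, and let
\[
c(v_j)=\max_{i\le j}b(v_i).
\]
The new load $b(v_i)$ is the key of $v_i$ when it was removed. For $i\le j$, the element $v_j$ was a candidate at that moment, so
\[
b(v_i)\le b_{t-1}(v_j)+f(v_j\mid S_i-v_j)\le b_{t-1}(v_j)+M(v_j).
\]
Since $b_{t-1}=b-d$, we obtain
\begin{equation}\label{eq:env}
0\le c-b\le M-d .
\end{equation}
The vector $c$ is nondecreasing along the order, so $\ip{c}{q-d}\ge0$ by \eqref{eq:abel}. Therefore
\[
\ip{b}{d-q}\le\ip{c-b}{q-d}\le\|M-d\|\,\|q-d\|\le RD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_t=\gap(x_t)$ and $h_t=\frac12(\|x_t\|^2-\|x^*\|^2)$, with $x_0=x^*$ for convenience. We twice use the inequality $\ip{x}{x-y}\ge\frac12(\|x\|^2-\|y\|^2)$. With $y=x^*$, it gives $0\le h_t\le g_t$. With $y=x_{t-1}$, together with Lemma~\ref{lem:peel} and the identity $x_t-d_t=(t-1)(x_{t-1}-x_t)$, it gives
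\[
g_t\le\ip{x_t}{x_t-d_t}+\frac{RD}{t}\le(t-1)(h_{t-1}-h_t)+\frac{RD}{t}.
\]
Subtract $h_t$ from both sides and sum over $t\le k$. For every $k\le T$, the sum telescopes to
\[
k\,h_k+\sum_{t=1}^k(g_t-h_t)\le L,\qquad\text{where }L=RD\,(1+\ln T).
\]
All terms on the left are nonnegative. Taking $k=T$, some $t\in(T/2,T]$ has $g_t-h_t\le2L/T$, since there are at least $T/2$ such indices. Taking $k=t$, we get $h_t\le L/t\le2L/T$. Hence $g_t\le4L/T$.
\end{proof}

\paragraph{Conclusion and Limitations.}
Convergence of \SG{} follows from one property of peeling: the new loads lie within $M-d_t$ of a vector that the peeling order sorts. As in \cite{hyc}, the gap bound is for the best iterate. We do not know whether it holds for the last iterate, or whether the logarithm is necessary. We also do not address the conjecture of \cite{flowless} that $O(1/\eps^2)$ rounds give a $(1-\eps)$-approximate densest subgraph.

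\begin{thebibliography}{99}
\bibitem{bach} F.~Bach. Learning with submodular functions: a convex optimization perspective. \emph{Foundations and Trends in Machine Learning} 6, 2013.
\bibitem{flowless} D.~Boob, Y.~Gao, R.~Peng, S.~Sawlani, C.~Tsourakakis, D.~Wang, J.~Wang. Flowless: extracting densest subgraphs without flow computations. \emph{WWW}, 2020.
\bibitem{cjk} D.~Chakrabarty, P.~Jain, P.~Kothari. Provable submodular minimization using Wolfe's algorithm. \emph{NIPS}, 2014.
\bibitem{cqt} C.~Chekuri, K.~Quanrud, M.~R.~Torres. Densest subgraph: supermodularity, iterative peeling, and flow. \emph{SODA}, 2022.
\bibitem{chen} L.~Chen, C.~Liu, R.~Zhou, J.~Xu, J.~Li. From enumeration to covering: near-optimal densest $\mathcal P$-partite subgraph search over large heterogeneous information networks. arXiv:2608.06906, 2026.
\bibitem{edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
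\bibitem{fg} R.~M.~Freund, P.~Grigas. New analysis and results for the Frank-Wolfe method. \emph{Mathematical Programming} 155, 2016.
\bibitem{fujishige} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5, 1980.
\bibitem{hqc} E.~Harb, K.~Quanrud, C.~Chekuri. Convergence to lexicographically optimal base in a (contra)polymatroid and applications to densest subgraph and tree packing. \emph{ESA}, 2023. arXiv:2305.02987.
\bibitem{hyc} E.~Harb, Y.~Yassin, C.~Chekuri. Corporate needs you to find the difference: revisiting submodular and supermodular ratio optimization problems. arXiv:2505.17443, 2025.
\bibitem{jaggi} M.~Jaggi. Revisiting Frank-Wolfe: projection-free sparse convex optimization. \emph{ICML}, 2013.
\bibitem{kv} A.~Kalai, S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences} 71, 2005.
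\bibitem{mb} D.~W.~Matula, L.~L.~Beck. Smallest-last ordering and clustering and graph coloring algorithms. \emph{Journal of the ACM} 30, 1983.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:round}}\label{app:round}

Let $f$ be supermodular, so that SFM becomes the maximization of $f$. Put $U_\theta=\{v:x(v)\ge\theta\}$. Apply \eqref{eq:abel} with $c=q=x$ to the order that sorts $x$ increasingly. This gives
\[
\int_{\mathbb R}\bigl(x(U_\theta)-f(U_\theta)\bigr)\,d\theta=\gap(x)\le\eps^2,
\]
and the integrand is nonnegative.

\emph{SFM.} For some $\theta\in[-\eps/\sqrt n,0]$, the integrand is at most $\sqrt n\,\eps$. Then
\[
f(U_\theta)\ge x(U_\theta)-\sqrt n\,\eps\ge\max_S x(S)-2\sqrt n\,\eps\ge\max_S f(S)-2\sqrt n\,\eps .
\]

\emph{Ratios.} Let $\lambda^*$ be the optimal density, and let $\lambda$ be the best density of a nonempty level set. Since $x(S)\ge f(S)$ on an optimal set $S$, some coordinate of $x$ is at least $\lambda^*$. So for $\theta\in[\lambda,\lambda^*]$ the set $U_\theta$ is nonempty, and the integrand is at least $(\theta-\lambda)|U_\theta|\ge\theta-\lambda$. Integrating gives $(\lambda^*-\lambda)^2/2\le\eps^2$. \qed

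\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

This appendix and the next concern only the uncorrected bound. They are not needed for the results proved above.

Let $V$ be the disjoint union of $Z=\{z_1,z_2\}$, $X=\{u_1,\dots,u_{k^2}\}$ and $Y=\{w_1,\dots,w_{k^2}\}$. For $A\subseteq V$, let $r_A(S)=\min\{|S\cap A|,|A|-1\}$, the rank function of a uniform matroid. During peeling, an element of $A$ has $r_A$-marginal $0$ while all of $A$ is present, and $1$ afterwards. Define
\[
f(S)=|S\cap Z|+4k\,r_Z(S)+k\,r_{Z\cup X}(S)+k\,r_Y(S)+\sum_{i=1}^{k^2}r_{\{u_i,w_i\}}(S).
\]

\paragraph{The parameter $P$.}
The vector $M$ is $1$ on $Z$ and $0$ elsewhere, so $n\|M\|^2=4k^2+4\le5k^2$. Two marginal vectors of $r_A$ are at distance at most $\sqrt2$, and the $k^2$ pairs $\{u_i,w_i\}$ are disjoint. Hence $D\le\sqrt2\,(4k+k+k)+\sqrt{2k^2}=7\sqrt2\,k$, and $P\le103k^2$.

\paragraph{The run.}
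Recall that the largest key is removed first. We claim that in every round $t<k$:
\begin{itemize}
\item each $u_i$ gains $k$;
\item each $w_i$ gains $k+1$, except the first one removed, which gains $1$;
\item each $u_i$ is removed before $w_i$.
\end{itemize}
Assume this for the earlier rounds. At the start of round $t$, all keys outside $Z$ are at most $(t-1)(k+1)$. The set $Z$ gains at least $4k$ per round, so one of its two keys is at least $2k(t-1)+1$. Thus an element of $Z$ is removed first.

From then on, as long as all of $Y$ is present, each remaining $u_i$ has key $tk$. Each $w_i$ has key at most $(t-1)(k+1)+1=(t-1)k+t<tk$. So all of $X$ is removed before any element of $Y$, and the claim follows.

\paragraph{The gap.}
Fix $t<k$. Let $I$ be the set of indices $i$ such that $w_i$ was not first in $Y$ in any of the first $t$ rounds. Then $|I|\ge k^2-t>k^2/2$, and $x_t(w_i)-x_t(u_i)=1$ for $i\in I$.

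The point $x_t$ is a sum of bases of the terms of $f$, in which $r_{\{u_i,w_i\}}$ contributes the unit vector $e_{w_i}$. Since $e_{u_i}$ is also a base of this term,
\[
q=x_t+\sum_{i\in I}(e_{u_i}-e_{w_i})\in B(f).
\]
Therefore $\gap(x_t)\ge\ip{x_t}{x_t-q}=|I|>k^2/2$. \qed

\paragraph{Tightness.}
For any $f$, the number $M(v)$ is the $v$-coordinate of a marginal vector that starts with $v$. Hence $|M(v)-q(v)|\le D$ for all $q\in B(f)$, and $R\le\sqrt n\,D$. In the example, $RD/\eps^2=O(k)$ for $\eps^2=k^2/2$. So Theorem~\ref{thm:main} is tight here up to its logarithm.

\section{The Discrete Guarantees with the Uncorrected Bound}\label{app:discrete}

\begin{proposition}\label{prop:discrete}
Let $f$ be any normalized submodular or supermodular function, and let $\eps>0$. After $\tilde O(1+D^2/\eps^2)$ rounds, the best level set of $\hat x$ solves SFM with error at most $2n\eps$. After the same number of rounds, the best suffix of the peeling orders seen solves USSS or UDSS with error at most $2\eps$.
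\end{proposition}

\begin{proof}
For SFM, Theorem~\ref{thm:round} shows that a gap of $n\eps^2$ suffices. Apply Theorem~\ref{thm:main} with $R\le\sqrt n\,D$.

For the ratios, let $f$ be supermodular with optimal density $\lambda^*$. We may assume $D>0$, since otherwise $f$ is modular and one round suffices. Suppose that every suffix in $T$ rounds has density at most $\lambda=\lambda^*-2\eps$. Put $\eta=\eps/(D(D+2\eps))$.

Fix a round $t$, with $b,c,d$ as in Lemma~\ref{lem:peel}. Define $y=e^{\eta b}$, $p=e^{\eta c}$ and $a=d-\lambda\mathbf 1$ coordinatewise, and write $a=a_+-a_-$ for the positive and negative parts. The vector $p$ is a nonnegative combination of indicators of suffixes, so $\ip{p}{a}\le0$. By \eqref{eq:env}, $y\le p\le e^{\eta D}y$. Hence
\[
\ip{y}{a_+}\le\ip{p}{a_+}\le\ip{p}{a_-}\le e^{\eta D}\ip{y}{a_-}.
\]
Also $d(v)\le f(\{v\})+D\le\lambda^*+D$, since $f(\{v\})$ is the $v$-coordinate of a marginal vector that ends with $v$. Thus $a_+\le D+2\eps$, and
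\[
\ip{y}{a}\le(1-e^{-\eta D})\ip{y}{a_+}\le\eta D(D+2\eps)\,y(V)=\eps\,y(V).
\]
Let $\Phi_t=\sum_v\exp\bigl(\eta(b_t(v)-t(\lambda+\eps))\bigr)$. Using $e^{-s}\ge1-s$, we get
\[
\Phi_{t-1}\ge\Phi_t-\eta\,e^{-\eta t(\lambda+\eps)}\bigl(\ip{y}{a}-\eps\,y(V)\bigr)\ge\Phi_t .
\]
So $\Phi_T\le\Phi_0=n$. Some coordinate of $x_T$ is at least $\lambda^*$, which gives $\Phi_T\ge e^{\eta\eps T}$. Therefore $T\le D(D+2\eps)\ln n/\eps^2$. For any larger $T$, some suffix has density greater than $\lambda^*-2\eps$.
\end{proof}

\end{document}
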